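# Minimum bases of graded attribute implications: structure and complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Guigues–Duquenne theorem describes the smallest sets of implications that define a closure system, and Maier's algorithm finds one in polynomial time. For data with grades, both results were known for the globalization hedge, under which grades act as hard thresholds. We prove a structure theorem for every finite residuated lattice and every hedge. Each prime filter of hedge-fixed grades carries a canonical family of critical sets, and minimum bases correspond to minimum covers of these families.

This gives a P versus NP-complete dichotomy for all finite chains with any hedge, and for all finite residuated lattices with the identity hedge. On the unit interval, minimization is NP-hard for all continuous t-norms except three. For those three it is polynomial-time equivalent to mean-payoff games.

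## 1. Introduction

### The problem

We use the framework of Belohlavek and Vychodil [1]. A *scale* is a complete residuated lattice $(L,\wedge,\vee,\otimes,\to,0,1)$ with $0\ne1$, together with a *hedge* $*$ satisfying
$$1^*=1,\qquad a^*\le a,\qquad (a\to b)^*\le a^*\to b^*,\qquad a^{**}=a^*.$$
Write $ab$ for $a\otimes b$, and put $S=\{a:a^*=a\}$. The extreme hedges are the identity ($S=L$) and globalization ($S=\{0,1\}$).

Let $Y$ be a finite set of attributes. For $A,M\in L^Y$ put $\operatorname{inc}(A,M)=\bigwedge_y(A(y)\to M(y))$. Then $M$ *satisfies* the rule $A\Rightarrow B$ if
$$\operatorname{inc}(A,M)^*\le\operatorname{inc}(B,M).$$
A *theory* $T$ is a finite set of rules, and $c(A)$ is its least model above $A$. A *base* of $T$ is any theory with the same models. Let $b(T)$ be the least size of a base. A base is *reduced* if all its rules have the form $A\Rightarrow c(A)$ and none can be deleted.

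The problem is to describe and compute the bases of size $b(T)$. Over a finite scale, the sets of rules complete in a data table are exactly the bases of any one of them. Graded implications also have the same entailment as functional dependencies over domains with similarities [1]. Our results therefore apply to both interpretations.

### Previous results

For $L=\{0,1\}$, the problem was solved by Maier [2] and by Guigues and Duquenne [3]. With grades, the following was known.

- For finite $L$ with globalization, the pseudo-intents give a minimum base. For other hedges, systems of pseudo-intents give reduced bases, whose sizes can differ [1].
- Vychodil [4] gave a polynomial minimization algorithm for globalization. He showed that its key lemmas fail for the identity hedge on three-element Łukasiewicz and Gödel chains.
- Vychodil [5] proved that systems of pseudo-intents exist over every finite scale, and that some system gives a minimum base. Obtaining that system by his method requires a minimum base as input.
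- The recent algorithm of Konecny [6] is restricted to globalization, as the case in which a canonical minimum base is available.

I know of no earlier efficient minimization algorithm or hardness result for other hedges. We take a theory as input. Passing from a table to a minimum base is impossible in output-polynomial time even for $L=\{0,1\}$, unless P = NP, by a theorem of Babin [7].

### New results

A scale is *Noetherian* if it has no infinite strictly ascending chain. A *prime filter* is an upward closed subset $\Phi$ of $S$ that contains $1$, omits $0$, is closed under $\otimes$, and contains $s$ or $t$ whenever it contains $s\vee t$ (for $s,t\in S$).

Say that $A$ *kills* $M$ if $A\le M$ and $c(A)\not\le M$. A family in $L^Y$ is *compatible* if a single $A$ kills all its members. Equivalently, the meet of the family does so.

**Theorem 1 (structure).** Let $T$ be a theory over a Noetherian scale. For each prime filter $\Phi$ there is a finite family $\mathcal P_\Phi$ of non-models, the *critical sets of type $\Phi$*. These families depend only on the models of $T$ and have the following properties.

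1. A theory $\{A\Rightarrow c(A):A\in\mathcal A\}$ is a base if and only if every critical set is killed by some $A\in\mathcal A$.
2. No $A$ kills two critical sets of the same type.

Consequently, $b(T)$ is the least number of compatible families that cover all critical sets.

In a finite scale, a *prime* is a nonzero idempotent of $S$ that is not the join of two smaller idempotents of $S$. The scale is *thin* if no prime lies strictly above two other primes.

A hedge *preserves joins* if $(a\vee b)^*=a^*\vee b^*$. This is one of Hájek's axioms for "very true" [8]. It holds for every hedge on a chain, and for the identity on every lattice.

**Theorem 2 (finite scales).** Consider a finite scale with $d$ primes.

- **(a)** Every reduced base has at most $d\cdot b(T)$ rules, and the factor $d$ is attained on every scale. If $d=1$, then $\{P\Rightarrow c(P):P\text{ critical}\}$ is a canonical minimum base.
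- **(b)** If the scale is thin, a minimum base can be computed in polynomial time, even when the operation tables are part of the input.
- **(c)** If the scale is not thin and its hedge preserves joins, deciding $b(T)\le k$ is NP-complete.
- **(d)** For Gödel chains with the identity hedge, given as part of the input, approximating $b(T)$ within $d^{1-\varepsilon}$ is NP-hard for every $\varepsilon>0$.

On a finite chain, minimization is thus polynomial if $S$ has at most one idempotent strictly between $0$ and $1$, and NP-complete otherwise. On every finite Łukasiewicz chain, with every hedge, all reduced bases are minimum. In particular, all systems of pseudo-intents then have the same size. For Gödel chains with the identity hedge, three grades are tractable and four are NP-complete.

Next, let Ł and Π be the Łukasiewicz and product t-norms, and let Ł⊕Ł be the ordinal sum of two copies of Ł. For these three, input grades are given by rational *coordinates*. These are affine on Łukasiewicz components and equal to $\log_2 a$ for Π, where the grade $0$ is also allowed. Bases may use arbitrary real grades.

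**Theorem 3 (the unit interval).** Equip $[0,1]$ with a continuous t-norm and the identity hedge.

- **(a)** If the t-norm is not isomorphic to Ł, Π or Ł⊕Ł, deciding $b(T)\le k$ is NP-hard, even for inputs using four fixed grades.
- **(b)** For each of Ł, Π and Ł⊕Ł, computing a minimum base from binary coordinates is polynomial-time Turing equivalent to solving mean-payoff games. It takes polynomial time if the coordinates are written in unary over a common denominator.
- **(c)** For Ł, every reduced base is minimum, for arbitrary real grades.

Mean-payoff games lie in NP ∩ coNP [9]. Hence the three exceptions are not NP-hard unless NP = coNP.

**Sources of ideas.** Lemma 4 imitates the argument from commutative algebra that a maximal annihilator is prime. Lemma 5 adapts the classical construction of pseudo-closed sets [3, 10], relative to background knowledge as in [11]. Theorem 3 has relatives in tropical geometry. Entailment of tropical inequalities is equivalent to mean-payoff games [12], and tropical polytopes have essentially unique minimal external representations [13].

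## 2. Preliminaries

Operations on $L^Y$ are pointwise. We identify subsets of $Y$ with their indicator functions, and write $a/y$ for the attribute $y$ at grade $a$.

The hedge axioms imply that $S$ contains $0$ and $1$, is closed under $\vee$ and $\otimes$, and has $a^*$ as its largest element below $a$. Hence $M$ satisfies $A\Rightarrow B$ exactly when
$$A\le s\to M\ \text{ implies }\ B\le s\to M\qquad\text{for all }s\in S. \tag{1}$$

Call $s\to M$, for $s\in S$, a *shift* of $M$. We have $M\le s\to M$ and $s\to(t\to M)=st\to M$. By (1), the models of any theory are closed under meets and shifts.

It follows that $A\Rightarrow B$ is *valid*, meaning true in all models of $T$, if and only if $B\le c(A)$. Since $s\to c(sA)$ is a model above $A$, we also have
$$s\,c(A)\le c(sA)\qquad(s\in S). \tag{2}$$
Replacing each rule $A\Rightarrow B$ of a base by $A\Rightarrow c(A)$ gives a base again.

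The closure $c(X)$ is reached from $M=X$ by *forward chaining*, which repeats
$$M\leftarrow M\vee\operatorname{inc}(A,M)^*B\qquad(A\Rightarrow B\in T).$$
This terminates over a Noetherian scale and takes polynomial time over a finite one. In general it is continued transfinitely by taking suprema.

## 3. The structure theorem

Fix a Noetherian scale and a theory $T$ with set of models $K$. For a prime filter $\Phi$ put
$$N_\Phi=\{M:\ s\to M=M\text{ for all }s\in\Phi,\quad s\to M\in K\text{ for all }s\in S\setminus\Phi\}.$$
This family is closed under arbitrary meets. Call the members of $N_\Phi\setminus K$ the *defects of type $\Phi$*.

**Lemma 4.** A theory $T'=\{A\Rightarrow c(A):A\in\mathcal A\}$ is a base if and only if every defect is killed by some $A\in\mathcal A$.

*Proof.* Every shift of a defect $M$ is either $M$ or a model of $T$. By (1), $M$ therefore violates $A\Rightarrow c(A)$ exactly when $A$ kills $M$. This proves necessity.

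Suppose $T'$ is not a base. Its rules are valid, so it has a model outside $K$. Choose a maximal such model $M$. Each shift of $M$ is a model of $T'$ above $M$, so it equals $M$ or lies in $K$.

Put $\Phi=\{s\in S:s\to M=M\}$. This set contains $1$, omits $0$, is upward closed, and is closed under products. If $s,t\in S\setminus\Phi$, then
$$(s\vee t)\to M=(s\to M)\wedge(t\to M)\in K,$$
so $s\vee t\notin\Phi$. Thus $\Phi$ is a prime filter, and $M$ is a defect that no $A\in\mathcal A$ kills. ∎

Fix $\Phi$. Let $c_\Phi(A)$ be a maximal element of $\{s\to c(A):s\in\Phi\}$. By maximality it is fixed by all shifts from $\Phi$, so it lies in $K\cap N_\Phi$. For $M\in N_\Phi$,
$$c(A)\le M\iff c_\Phi(A)\le M, \tag{3}$$
because $c(A)\le M$ gives $s\to c(A)\le s\to M=M$ for $s\in\Phi$. Thus $c_\Phi(A)$ is the least member of $K\cap N_\Phi$ above $A$.

By Lemma 4, the premises of $T$ kill all defects. Choose an inclusion-minimal set $A_1,\dots,A_m$ of these premises that kills all defects of type $\Phi$. Define
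$$P_i=\text{the least }M\in N_\Phi\text{ such that }A_i\le M\text{ and no }A_j\ (j\ne i)\text{ kills }M. \tag{4}$$
It exists because all these conditions are preserved by meets. Put $\mathcal P_\Phi=\{P_1,\dots,P_m\}$.

**Lemma 5.**

- (a) $A_i$ kills $P_i$. In particular, $P_i$ is a defect.
- (b) If $A$ kills $P_i$, then $c_\Phi(A)=c_\Phi(P_i)$.
- (c) No $A$ kills both $P_i$ and $P_j$ with $i\ne j$.
- (d) A family that kills every $P_i$ kills every defect of type $\Phi$.
- (e) $\mathcal P_\Phi$ depends only on $K$ and $\Phi$.

*Proof.* We use (3) throughout.

(a) By minimality, some defect $M$ of type $\Phi$ is killed by $A_i$ and by no other $A_j$. Then $P_i\le M$, so $c(A_i)\not\le P_i$.

(b) The set $M=P_i\wedge c_\Phi(A)$ lies in $N_\Phi$ and is killed by $A$, so it is a defect. No $A_j$ with $j\ne i$ kills it, so $A_i$ does. By (4), $P_i\le M$. Hence $A\le P_i\le c_\Phi(A)$.

(c) Otherwise $A$ kills $P_i\wedge P_j$, which is therefore a defect. Among $A_1,\dots,A_m$, only $A_i$ and $A_j$ can kill it. Say $A_i$ does. Then $A_i\le P_j$, so $c_\Phi(A_i)\le P_j$. But $c_\Phi(A_i)=c_\Phi(A)$ by (a) and (b), so $A$ does not kill $P_j$.

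(d) Let $M$ be a defect of type $\Phi$. Among the $A_i$ that kill $M$, choose one with $c_\Phi(A_i)$ minimal. If $j\ne i$ and $A_j\le M\wedge P_i$, then
$$c_\Phi(A_j)\le P_i<c_\Phi(A_i).$$
So $A_j$ does not kill $M$, and $c(A_j)\le M\wedge P_i$. Thus $M\wedge P_i$ satisfies the conditions in (4), and $P_i\le M$. If $A$ kills $P_i$, then $A\le M$ and $c_\Phi(A)=c_\Phi(A_i)\not\le M$. Hence $A$ kills $M$.

(e) Let $A'_j,P'_j$, for $j\le m'$, come from another choice of theory or premises. Each $P_i$ is killed by some $A'_j$, so $m\le m'$ by (c). By symmetry $m=m'$, and each $P_i$ is killed by exactly one $A'_j$. For that $j$, (4) gives $P'_j\le P_i$, and (b) shows that the two sets have the same $c_\Phi$-closure. Symmetrically, some $P_l\le P'_j$ has this closure too. Then $A_l$ kills $P_i$, so $l=i$ and $P_i=P'_j$. ∎

Lemmas 4 and 5 prove **Theorem 1**.

The minimal list of premises can be found by successive deletion. Compute (4) for the current list. The premise $A_i$ can be deleted exactly when it does not kill $P_i$, by the argument for (a). So the critical sets of each type are found with at most $2|T|$ evaluations of (4).

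**Example.** Take the Gödel chain $\{0,\frac12,1\}$ with the identity hedge, and $K=\{(0,0),(1,1)\}$. This is the example in [1] with systems of pseudo-intents of sizes two and three. The only critical set of type $\{1\}$ is $(\frac12,\frac12)$. Those of type $\{\frac12,1\}$ are $(1,0)$ and $(0,1)$. The first is compatible with each of the other two, so $b(T)=2$.

## 4. Algorithms for finite scales

**Lemma 6.** In a finite scale, the prime filters are exactly the sets $\Phi_e=\{s\in S:s\ge e\}$ with $e$ prime. The product of two primes is the join of the primes below both.

*Proof.* The idempotents of $S$ form a finite lattice with join $\vee$ and meet $\otimes$. Its join-irreducible elements are the primes, which gives the second claim.

The product of all members of a prime filter is its least element. This element is idempotent, and it is join-irreducible because the filter is prime.

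Conversely, let $e$ be prime and $e\le s\vee t$, with $s,t\in S$. Choose $k$ such that $s^k$ and $t^k$ are idempotent. Then $e=e^{2k}\le s^k\vee t^k$, so $e=es^k\vee et^k$. Hence $e\le s$ or $e\le t$. ∎

We write "type $e$" for type $\Phi_e$. The corresponding closure is $c_e(A)=e\to c(A)$.

The set (4) is computed in polynomial time by starting from $M=A_i$ and repeating these steps:

- replace $M$ by $e\to M$;
- replace $M$ by $M\vee s\,c(s\to M)$, for $s\in S\setminus\Phi_e$;
- replace $M$ by $M\vee c(A_j)$, if $j\ne i$ and $A_j\le M$.

Each step keeps $M$ below $P_i$, and a common fixed point satisfies the conditions in (4). Hence all critical sets can be computed in polynomial time over every finite scale.

### Proof of Theorem 2(a)

Theorem 1 gives $|\mathcal P_\Phi|\le b(T)$ for each $\Phi$. In a reduced base, each premise kills a critical set that no other premise kills. Its size is therefore at most $\sum_\Phi|\mathcal P_\Phi|\le d\cdot b(T)$. Every critical set kills itself, which gives the claim for $d=1$.

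For tightness, let $T$ consist of the single rule $\{p\}\Rightarrow\{y\}$ on two attributes. For a prime $e$, let $m_e$ be the largest element of $S\setminus\Phi_e$. For $s\in S$, we have $s\le e\to m_e$ exactly when $e\not\le s$.

The only critical set of type $e$ is $P_e=\{p,\ (e\to m_e)/y\}$. Indeed, this set is a defect. Moreover, any $M\in N_{\Phi_e}$ with $M(p)=1$ has $M(y)\ge m_e$, and hence $M(y)\ge e\to m_e$.

The premise $A_e=\{e/p,\ m_e/y\}$ has closure $\{e/p,\ (e\vee m_e)/y\}$. It lies below $P_f$ exactly when $e\le f$. In that case it kills $P_f$ exactly when $f\le e$. So $A_e$ kills only $P_e$, and the rules $A_e\Rightarrow c(A_e)$ form a reduced base of size $d$. ∎

### Proof of Theorem 2(b)

In a thin scale the primes split into disjoint *stars*. Each star has a minimal prime $f$ as its centre and the primes $e>f$ as its leaves. By Lemma 6, distinct primes in this star have product $f$, and primes in different stars have product $0$.

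If $P$ is critical of type $e$, then $e\to P=P$. Together with (2), this gives
$$A\text{ kills }P\iff eA\text{ kills }P. \tag{5}$$

If the type of $P$ lies in the star of $f$, call $c_f(P)$ the *class* of $P$. When $A$ kills $P$, Lemma 5(b) and $fe=f$ give $c_f(A)=c_f(P)$.

Let $n(f,C)$ be the number of critical sets of type $f$ and class $C$. For a leaf $e>f$, form the bipartite graph on the critical sets of class $C$ and types $e$ and $f$, joining compatible pairs. Let $u(e,C)$ be the number of sets of type $e$ left unmatched by a maximum matching. We prove
$$b(T)=\max_f\ \sum_C\Big(n(f,C)+\max_{e>f}u(e,C)\Big). \tag{6}$$
Here $f$ ranges over the centres, and an empty maximum is $0$.

*Lower bound.* Fix a base, a centre $f$ and a class $C$. For each critical set of type $f$ and class $C$, choose a premise that kills it. These $n(f,C)$ premises are distinct. For any leaf $e$, the sets of type $e$ that they kill can be matched to sets of type $f$. So at least $u(e,C)$ further premises are needed. All these premises satisfy $c_f(A)=C$, so the counts for different classes add up.

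*Upper bound.* Distribute the critical sets of class $C$ in this star among $n(f,C)+\max_e u(e,C)$ groups. Each set of type $f$ shares a group with its partners in the maximum matchings. The unmatched sets of leaf types fill the remaining groups, with at most one of each type per group.

We show that each group is compatible. Write $P_e$ for its member of type $e$. If the group has a member $P_f$, put $A_e=P_e\wedge P_f$. Otherwise put $A_e=P_e$. In both cases $A_e$ kills $P_e$. Let
$$A=\bigvee_e eA_e,$$
where $e$ ranges over the types present in the group.

Let $e$ be a leaf present in the group. Since $f\notin\Phi_e$, the shift $f\to P_e$ is a model above $P_e$. Hence $f\,c(P_e)\le P_e$. Every member $R$ of the group lies below $C=f\to c(P_e)$, so
$$fR\le f\,c(P_e)\le P_e.$$
Distinct primes of the star have product $f$. It follows that $eA_e\le eA\le P_e$, so $A$ kills $P_e$ by (5). If $P_f$ is present, then $fP_f\le fA\le P_f$, and $A$ kills $P_f$ too.

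We now have a list of premises for each star. For each $i$, take the join of the $i$-th premises of all the lists, padding shorter lists with $\emptyset$. Multiplication by a prime annihilates the contributions of the other stars. By (5), the joined premises kill all critical sets. This proves (6), and every step takes polynomial time. ∎

## 5. Hardness

In this section the scale is Noetherian and the hedge preserves joins.

For a prime filter $\Phi$, the set $\{a\in L:a^*\notin\Phi\}$ is closed under finite joins. It therefore has a largest element $\mu_\Phi$. This element has three properties.

- For $s\in S$, we have $s\le\mu_\Phi$ exactly when $s\notin\Phi$.
- If $\Phi\subseteq\Psi$, then $\mu_\Psi\le\mu_\Phi$.
- If $s\in\Phi$, then $s\to\mu_\Phi=\mu_\Phi$. Indeed, $s(s\to\mu_\Phi)^*\le\mu_\Phi$ forces $(s\to\mu_\Phi)^*\notin\Phi$.

For $U\subseteq Y$, let $M_\Phi(U)$ equal $1$ on $U$ and $\mu_\Phi$ elsewhere. Each of its shifts is either itself or the constant $1$. So it lies in $N_\Phi$ for every theory, and it satisfies $A\Rightarrow B$ exactly when $A\le M_\Phi(U)$ implies $B\le M_\Phi(U)$.

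We use the following observation.

**(∗)** Suppose $A$ kills $M_\Phi(U)$, and $M_\Phi(U')$ is a model with $U'\subseteq U$. Then $A(y)\not\le\mu_\Phi$ for some $y\in U\setminus U'$.

Otherwise $A\le M_\Phi(U')$, and so $c(A)\le M_\Phi(U')\le M_\Phi(U)$.

### Three-dimensional matching

An instance of this NP-complete problem [14] consists of disjoint $n$-element sets $V_0,V_1,V_2$ and $m$ triples $\tau=(\tau_0,\tau_1,\tau_2)\in V_0\times V_1\times V_2$. It asks for $n$ triples that cover all elements. We may assume that each element occurs in some triple.

Fix $1=t_0\ge t_1\ge t_2\ge t_3=0$ in $S$, and put $N=18m+1$. The attributes are $z$, $p_1,\dots,p_N$, and one $x_\tau$ for each triple. Let $X_v=\{x_\tau:v\text{ occurs in }\tau\}$. For all $\tau$, all $i\in\{0,1,2\}$ and all $k\le N$, the theory $T$ has the rules
$$\{x_\tau,\ t_{i+1}/z\}\Rightarrow t_iX_{\tau_i}, \tag{R1}$$
$$\{p_k,x_\tau\}\Rightarrow\{z\}. \tag{R2}$$

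**Proposition 7.** Suppose there are prime filters $\Phi_0,\Phi_1,\Phi_2$ with $\Phi_0\subseteq\Phi_1\cap\Phi_2$, $t_i\in\Phi_i$ and $t_{i+1}\notin\Phi_i$. Then the instance has a perfect matching if and only if $b(T)\le Nn+3m$.

*Proof.* Given a perfect matching, keep all rules (R1), and keep (R2) only for the triples of the matching. Let $M$ be a model of these rules above $\{p_k,x_\tau\}$.

Suppose $M(z)\ge t_{i+1}$, and let $\sigma$ be the triple of the matching that contains $\tau_i$. Then (R1) gives $M(x_\sigma)\ge t_i$, and (R2) for $\sigma$ gives $M(z)\ge t_i$. Starting from $t_3=0$, we obtain $M(z)=1$. So the deleted rules follow from those kept.

Conversely, suppose some base has at most $Nn+3m$ rules. Write $M_i$ and $\mu_i$ for $M_{\Phi_i}$ and $\mu_{\Phi_i}$. For $v\in V_i$ put
$$W_{k,v}=M_i(\{p_k\}\cup X_v).$$
This set violates (R2), so it is a defect.

Both $M_i(\{p_k\})$ and $M_i(X_v)$ are models. The first contains no premise of $T$. The second contains no premise of (R2), and it satisfies each rule (R1) with index $j$:

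- if $j<i$, the premise fails at $z$;
- if $j>i$, the conclusion holds because $t_j\le\mu_i$;
- if $j=i$ and the premise holds, then $\tau_i=v$, so the conclusion holds.

Let $A$ kill $W_{k,v}$. By (∗), $A(p_k)\not\le\mu_i$, and $A(x_\tau)\not\le\mu_i$ for some $\tau$ containing $v$. Suppose $A$ also kills $W_{l,w}$, where $w\in V_j$ and either $j=i$ or $i=0$. Then $\mu_j\le\mu_i$, so $l=k$ and $w$ occurs in $\tau$.

Thus $A$ kills at most one of the sets $W$ for each $i$. If it kills three, they are $W_{k,\tau_0},W_{k,\tau_1},W_{k,\tau_2}$ for a single $k$ and a single $\tau$.

Assign each of the $3Nn$ sets $W_{k,v}$ to a premise of the base that kills it. If $r$ premises receive one or two sets, then
$$3Nn\le3(Nn+3m)-r.$$
So $r\le9m$, and these premises receive at most $18m<N$ sets. For some $k$, therefore, all sets $W_{k,v}$ are assigned in groups of three. These groups give a perfect matching. ∎

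**Proof of Theorem 2(c).** Membership in NP follows from forward chaining. Choose distinct primes $e_1,e_2<e_0$, named so that $e_1\not\le e_2$. Apply Proposition 7 with $\Phi_i=\Phi_{e_i}$, $t_1=e_1\vee e_2$ and $t_2=e_2$. Here $t_1\notin\Phi_0$ because $\Phi_0$ is prime. ∎

### Proof of Theorem 2(d)

Take a graph on $\{1,\dots,d\}$ with chromatic number $\chi$, and the Gödel chain $0=g_0<\dots<g_d=1$. Put $N=2d$. Use attributes $z,x_i,q_i,p_k$, where $i\le d$ and $k\le N$. Let
$$R_i=\{q_j:j\ne i\}\cup\{x_j:j\ne i,\ j\text{ not adjacent to }i\}.$$
The theory has three kinds of rules:
$$\{g_{i-1}/z\}\Rightarrow g_iR_i,\qquad \{q_i,\ g_{i-1}/z\}\Rightarrow\{g_i/z\},\qquad \{p_k,x_i,\ g_{i-1}/z\}\Rightarrow\{g_i/z\}.$$

For an independent set $I$, consider the rule
$$\{p_k\}\cup\{x_i:i\in I\}\cup\{q_j:j\notin I\}\Rightarrow\{z\}.$$
It is valid, because forward chaining raises $z$ through $g_1,\dots,g_d$. For $i\in I$, its premise is contained in $R_i\cup\{p_k,x_i\}$. So, together with the rules of the first kind, it implies the rule of the third kind for $k$ and $i$. An optimal colouring gives $b(T)\le N\chi+2d$.

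For the lower bound, let $M_i(U)$ equal $1$ on $U$ and $g_{i-1}$ elsewhere. If $z\notin U$, only rules with index $i$ can fail in $M_i(U)$. Thus $W_{k,i}=M_i(R_i\cup\{p_k,x_i\})$ is a defect, and removing either $p_k$ or $x_i$ gives a model.

By (∗), any $A$ that kills $W_{k,i}$ has $A(p_k),A(x_i)\ge g_i$. If $A$ also kills $W_{l,j}$ with $j\le i$, then $l=k$ and $j$ is not adjacent to $i$. So each $k$ needs its own $\chi$ premises. Altogether,
$$N\chi\le b(T)\le N(\chi+1).$$
Approximating $\chi$ within $d^{1-\varepsilon}$ is NP-hard for every $\varepsilon>0$ [15], and the claim follows. ∎

## 6. Continuous t-norms

The hedge is now the identity. We use the Mostert–Shields theorem [16] in the following form. The non-idempotent grades of a continuous t-norm form disjoint open intervals, whose closures are called *components*. Each component is isomorphic to one of two ordered monoids:

- $[-1,0]$ with the operation $\max(-1,a+b)$ (Łukasiewicz);
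- $[-\infty,0]$ with addition (product).

Fix such coordinates. For $a>b$ in one component, $a\to b$ has coordinate $b-a$. For $a>b$ in no common component, $ab=b$ and $a\to b=b$.

A grade is *rational* if it is idempotent or has a rational coordinate. A *grid* $G$ consists of finitely many idempotents, including $0$ and $1$, together with the endpoints and all points with coordinate in $\frac1n\mathbb Z$ of finitely many components. Every finite set of rational grades lies in a grid.

A grid is closed under $\otimes$ and $\to$, and is a Noetherian scale. For a theory over $G$, forward chaining from a member of $G^Y$ stays in $G^Y$. So closures of such sets agree over $G$ and over $[0,1]$. The same is therefore true of being a base or a reduced base. Write $b_G(T)$ for the minimum size over $G$.

**Lemma 8.** If $T$ has rational grades, then $b(T)=\min_G b_G(T)$, over all grids containing these grades.

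*Proof.* Let $T'$ be a minimum base with real grades. Let $H$ consist of $0$, $1$, the idempotents occurring in $T\cup T'$, and the finitely many components containing its other grades. The set $H$ is closed under $\otimes$, $\to$ and suprema, so forward chaining preserves $H^Y$. Equivalence of theories over $H$ can therefore be tested on $H$-valued models.

Treat the coordinates of the non-idempotent grades of $T'$ as unknowns. Distinguish the finitely many cases for the component or idempotent in which each $M(y)$ lies. The assertion that $T'$ is a base then becomes a first-order formula over $(\mathbb R,+,<)$ with rational parameters. By quantifier elimination, its solution set is a finite union of sets defined by rational linear equations and inequalities. This set is nonempty, so it has a rational point. ∎

### Proof of Theorem 3(a) and (c)

For (a), we choose rational grades $t_1<1$ and $t_2$ such that $t_2<t_1^k$ and $t_2^k>0$ for all $k$, with powers taken under $\otimes$.

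If there are two idempotents in $(0,1)$, take them. Otherwise, since the three exceptions are excluded, there are exactly two components and at least one is a product component. Let $e$ be their common endpoint. If the upper component is a product component, take $t_1$ in its interior and $t_2=e$. Otherwise take $t_1=e$ and $t_2$ in the interior of the lower component.

In every grid containing $t_1$ and $t_2$, the filters generated by $1,t_1,t_2$ satisfy the hypotheses of Proposition 7. They are prime because the grid is a chain. Lemma 8 completes the reduction.

For (c), fix $Y$ and integers $m>k$. The property "$T$ is reduced with $m$ rules, and $T'$ is an equivalent theory with $k$ rules" is first-order in the coordinates over $(\mathbb R,+,<,1)$. A real example would give a rational one. That example would lie in a finite Łukasiewicz chain, where $d=1$, contradicting Theorem 2(a). ∎

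### Proof of Theorem 3(b)

Let the t-norm be Ł, Π or Ł⊕Ł, and use grids that include every component. Such a grid has at most two prime filters. One is $\{1\}$. For Π the other consists of all nonzero grades, and for Ł⊕Ł it is the upper component.

**Step 1: refining the grid does not help.** Let $T$ be over $G$, let $G\subseteq G'$, and let $\rho:G'\to G$ round down. The map $\rho$ preserves binary joins and maps each prime filter into itself. The coordinate formulas give $\rho(sb)=\rho(s)b$ for $b\in G$.

We claim that $\rho(c(X))\le c(\rho X)$. Consider forward chaining from $X$, and suppose $\rho M\le c(\rho X)$. For a rule $A\Rightarrow B$ of $T$, put $s=\operatorname{inc}(A,M)$. Then $\rho(s)A=\rho(sA)\le c(\rho X)$, and hence $\rho(sB)=\rho(s)B\le c(\rho X)$. So the inequality persists at each step.

Now let $X$ kill a critical set $P_i$ of type $\Phi$ over $G'$, built from the premise $A_i$ of $T$. By Lemma 5(b), $s\,c(A_i)\le c(X)$ for some $s\in\Phi$. Since $c(A_i)$ is $G$-valued, the claim gives
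$$\rho(s)\,c(A_i)\le c(\rho X).$$
If $c(\rho X)\le P_i$, then $c(A_i)\le\rho(s)\to P_i=P_i$, which is false. So $\rho X$ also kills $P_i$.

By Theorem 1, $b_G(T)\le b_{G'}(T)$. Lemma 8 now gives $b(T)=b_G(T)$.

**Step 2: minimization reduces to closures.** There are at most two types. By Theorem 1, a minimum base is obtained from a maximum matching of compatible critical sets. Its premises are the meets of the matched pairs and the unmatched sets.

It remains to evaluate (4). Let $\mu$ be the largest grade of $G$ outside $\Phi$. A set $M$ belongs to $N_\Phi$ exactly when both of the following hold:

- every value of $M$ that lies in $\Phi$ equals $1$;
- $M$ is a model of $\mu T=\{\mu A\Rightarrow\mu B:A\Rightarrow B\in T\}$.

The first condition expresses invariance under $\Phi$, since $s\to a=a$ whenever $s\in\Phi$ and $a\notin\Phi$. The second says that $\mu\to M\in K$. This suffices because every $s\le\mu$ equals $\mu(\mu\to s)$.

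We can thus compute (4) by alternating closure under $\mu T$ with two operations: raising a value in $\Phi$ to $1$, and adding some $c(A_j)$. These operations are needed at most $|Y|+|T|$ times.

**Step 3: computing closures.** Multiply the coordinates by their common denominator, so that they become integers. For Ł and Ł⊕Ł, forward chaining takes time polynomial in the size of the theory and of the grid.

For Π, let $W$ bound the absolute values of the finite input coordinates. The least finite coordinate of $M$ can drop only when the support of $M$ grows, and then by at most $W$. So finite coordinates stay at least $-(|Y|+1)W$. In Step 2 they likewise have absolute value $O(|Y|(W+1))$. This proves the claim for unary input.

For binary input we use a known theorem [17, 18, 19]. Deciding whether a system of constraints
$$x_j\ge a+\min(x_k,x_l),\qquad a\in\mathbb Z\text{ written in binary}, \tag{7}$$
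has an integer solution is polynomial-time equivalent to solving mean-payoff games.

For Ł, the closure $c(X)$ is the least integer solution of $X(y)\le x_y\le0$ and
$$x_y\ge B(y)+\min\Big(0,\ \min_{y'}\big(x_{y'}-A(y')\big)\Big)\qquad(A\Rightarrow B\in T,\ y\in Y). \tag{8}$$
Measure all variables relative to a new variable that stands for $0$, and use auxiliary variables to split the minima. This gives a system of the form (7), also after adding a bound $x_y\le q$. Binary search finds each coordinate of $c(X)$.

For Π, the support $U$ of $c(X)$ is the Boolean closure of the support of $X$ under the supports of the rules. Keep the rules whose premises are supported in $U$. Then solve the same system on $U$, omitting terms and constraints that come from the grade $0$.

For Ł⊕Ł, let $e$ be the middle idempotent. The map $a\mapsto a\wedge e$ is a homomorphism onto the lower component. So $C=c(X)\wedge e$ is a Łukasiewicz closure. Continue forward chaining from $X\vee C$. Rules with $A\wedge e\not\le C$ cannot change $M\vee e$. Every other rule acts on $M\vee e$ as the rule $A\vee e\Rightarrow B\vee e$ of the upper component. So $c(X)\vee e$ is a second Łukasiewicz closure, and the two determine $c(X)$.

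**Step 4: the converse reduction.** Take a system (7) on the variables $Y$, with all $|a|\le W$ and $W\ge1$. In any solution, each gap larger than $W$ between consecutive values can be shrunk to $W$. So a solvable system has a solution in $[-n,-W]$, where $n=(|Y|+2)W$.

Use a grid whose top component contains the scaled coordinates $-n,\dots,0$. Let $T$ contain a rule with empty premise that forces every coordinate to be at least $-n$. For each constraint (7), add the rule with coordinates
$$\{(-W)/x_k,\ (-W)/x_l\}\Rightarrow\{(a-W)/x_j\}.$$
By (8), it expresses $x_j\ge a+\min(-W,x_k,x_l)$. The system is therefore solvable exactly when every coordinate of $c(\emptyset)$ is at most $-W$. This takes $|Y|$ tests of the form $B\le c(\emptyset)$.

For one such test, add a new attribute $p$ and put $T_1=T\cup\{\{p\}\Rightarrow B\}$. If $B\le c(\emptyset)$, then $b(T_1)\le b(T)$.

Suppose $B\not\le c(\emptyset)$. Take a minimum base $T'$ of $T_1$ over the grid, with each conclusion equal to the closure of its premise. Let $T''$ consist of its rules whose premise vanishes at $p$. On such premises the closures under $T$ and $T_1$ agree.

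A defect of $T$, extended by the grade $0$ at $p$, satisfies the new rule, and so do its shifts. It is therefore a defect of $T_1$, and any premise that kills it vanishes at $p$. By Lemma 4, $T''$ is a base of $T$. But $c(\emptyset)\vee\{p\}$ satisfies $T''$ and violates $T_1$. Hence $T''\ne T'$, and $b(T_1)>b(T)$.

Comparing $b(T_1)$ with $b(T)$ thus answers the test. ∎

## 7. What remains open

Theorem 1 and Theorem 2(a,b) hold for every finite scale. The complexity is left unclassified only for non-thin scales whose hedge fails Hájek's join axiom. Such a scale is not a chain, and its hedge is neither the identity nor globalization. For the three exceptional t-norms, a polynomial algorithm for binary input exists if and only if mean-payoff games are in P.
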